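\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\X{{\mathcal{X}}}
\def\n{{\mathfrak{n}}}
\def\z{{\mathfrak{z}}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\L{\Lambda}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Orthonormal wavelets on nilpotent Lie groups]{Pfaffians and the Existence of Orthonormal Wavelets on Nilpotent Lie Groups}
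\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orthonormal wavelet bases of $L^2(N)$, where $N$ is a simply connected nilpotent Lie group with a lattice $\Gamma$ and an expansive automorphism $\a$. For $N=\R^n$ such bases always exist, by a theorem of Dai, Larson and Speegle. We determine all triples $(N,\Gamma,\a)$ that admit a basis with finitely many generators. One exists if and only if two dilates of $\Gamma$ are annihilated by a common non-trivial character of $N$ modulo its center, or the Pfaffian of $N$ satisfies one of two explicit conditions. One generator is enough whenever $N$ has no representations that are square-integrable modulo the center. On the Heisenberg groups of dimension at least five, an orthonormal wavelet for the dilation by $t$ exists if and only if some power of $t$ is rational. We also characterize the lattices that admit a Shannon sampling theorem with interpolation.
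\end{abstract}

\maketitle

{\footnotesize Keywords and phrases: \textit{Wavelet, nilpotent Lie group, Heisenberg group, Pfaffian, multiplicity function, sampling}}

\section{introduction}

A nilpotent Lie group with a lattice and an expansive automorphism has all that is needed to write down a wavelet system, and the Heisenberg group is the first non-commutative example. In \cite{DLS} it is shown that on $\R^n$ every lattice and every expansive matrix admit a wavelet set, and hence an orthonormal wavelet with one generator. In \cite{Lem} and \cite{Str}, finitely generated orthonormal bases of spline type and of Haar type are constructed on nilpotent groups, for dilations that map the lattice into itself. In \cite{M}, a Shannon-type Parseval frame wavelet is obtained for the Heisenberg group. In \cite{CM1}, wavelet sets for that group are defined by means of fields of Gabor frames and are characterized by translation and dilation congruence. The systems they produce are Parseval frames for multiplicity-one subspaces, but are not orthonormal. Related frames on other nilpotent groups are given in \cite{O1}.

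With a single scale, the corresponding problem is to find a Shannon sampling theorem. In \cite[Chapter 6]{F}, the left-invariant spaces on the Heisenberg group that can be sampled on a lattice are described by their multiplicity functions. In \cite{CM2}, one such space is shown to have the interpolation property, and in \cite{O2} sufficient conditions for this property are given on a class of metabelian groups.

In this paper we determine the exact extent of the Dai--Larson--Speegle theorem among nilpotent groups. Let $N$ be simply connected, nilpotent and non-commutative, with center $Z$, lattice $\Gamma$ and expansive automorphism $\a$. Identify $(Z,\Gamma\cap Z)$ with $(\R^d,\Z^d)$, and let $P$ be the Pfaffian of $N$, a homogeneous polynomial on $\R^d$. Our main result (Theorem \ref{main}) is that $L^2(N)$ has an orthonormal wavelet basis with finitely many generators if and only if at least one of the following holds:

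\vspace{.1in}
\noindent
(i) for some $j\ne0$, a non-trivial character of $N/Z$ annihilates both $\Gamma$ and $\a^j\Gamma$;

\vspace{.1in}
\noindent
(ii) $\inf_{k\in\Z^d}|P(\l+k)|=0$ for a.e.\ $\l$;

\vspace{.1in}
\noindent
(iii) no non-zero linear combination $Q$ of derivatives of $P$ of positive order satisfies $PQ\ge0$ on $\R^d$.

\vspace{.1in}
\noindent
The Euclidean theorem corresponds to (iii) with $P=1$. All three conditions fail on the five-dimensional Heisenberg group, for every lattice and all but countably many of the standard dilations. The reason is that multiplicities are integers. Without (i), a wavelet forces the number of its generators to be a sum of values $|P(\l+k)|$, and this is a severe restriction on $P$.

Several ideas are taken from earlier work. That irrational dilations force a wavelet space to be translation invariant was found on $\R$ in \cite{CS} and \cite{Bo}, and (i) is modeled on the condition for non-MSF wavelets in \cite{BS}. The use of center-valued dimensions for lattice orbits comes from \cite{Be}. For groups with a commutative direct factor we also use the almost periodic functions of \cite{HLW} and an argument of \cite{Li,E} on zero divisors.

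In Section \ref{prelim} we attach a dimension function to each lattice-invariant subspace of $L^2(N)$. In Section \ref{trans} we study the equation that replaces translation congruence, and deduce the sampling theorem (Theorem \ref{sampling}). In Section \ref{wav} we construct wavelets under each of the three conditions. We begin Section \ref{final} with a necessary condition on arbitrary wavelets (Theorem \ref{nec}), which completes the proof of the main result. We then discuss when one generator is enough (Theorem \ref{single}) and work out the Heisenberg groups and other examples. No smoothness of the generators is assumed or claimed.

\section{preliminaries}\label{prelim}

Subspaces are closed, sets and functions are measurable, and null sets are ignored. A lattice is a discrete cocompact subgroup, and a character is a continuous homomorphism into the circle $\T$. We put $I=[-\frac12,\frac12)^d$, and ``periodic'' means $\Z^d$-periodic.

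Let $N$ be a connected, simply connected, non-commutative nilpotent Lie group with Lie algebra $\n$ and center $Z=\exp\z$, and let $\Gamma$ be a lattice in $N$. Let $\a$ be an expansive automorphism, meaning that all eigenvalues of $d\a$ have modulus greater than one, and put $\Delta=|\det d\a|$. Define unitary operators on $L^2(N)$ by
$$
T_xf(y)=f(x^{-1}y),\qquad Df(y)=\Delta^{1/2}f(\a y).
$$
Then $DT_xD^{-1}=T_{\a^{-1}x}$. We write $\Gamma_j=\a^{-j}\Gamma$.

\begin{definition}
A wavelet of order $L\ge1$ is a family $\psi_1,\dots,\psi_L$ such that $\{D^jT_\g\psi_l: j\in\Z,\ \g\in\Gamma,\ 1\le l\le L\}$ is an orthonormal basis for $L^2(N)$. Its wavelet space $W$ is the closed span of the $T_\g\psi_l$.
\end{definition}

Thus $L^2(N)=\bigoplus_jD^jW$, and $D^jW$ is invariant under $\Gamma_j$.

We recall some facts from \cite[Chapters 4, 5]{CG} and \cite{MW}. The ideals $\z$ and $[\n,\n]$ are rational with respect to every lattice. Choose a strong Malcev basis $X_1,\dots,X_q$, strongly based on $\Gamma$, such that $X_1,\dots,X_d$ span $\z$. The structure constants are rational. The basis identifies $Z$ with $\R^d$ and $\Gamma\cap Z$ with $\Z^d$, and it normalizes Haar measure so that $\Gamma$ has covolume one. For $\ell\in\n^*$, the Pfaffian
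$$
P(\l)=\mathrm{Pf}\bigl(\ell([X_i,X_j])\bigr)_{d<i,j\le q}
$$
depends only on $\l=\ell|_\z\in\R^d$; it is zero by convention if $q-d$ is odd. We have $P\ne0$ exactly when $N$ has irreducible representations that are square-integrable modulo $Z$. In that case $P$ is homogeneous of degree $n=(q-d)/2$ with rational coefficients. Put
$$
\b=\esssup_{\l\in\R^d}\ \inf_{k\in\Z^d}|P(\l+k)|.
$$

The Plancherel measure of $N$ has the form $|\mathbf p(\l,w)|\,d\l\,dw$ on $\R^d\times\R^e$, where $\mathbf p$ is a non-zero polynomial. The representation with parameter $(\l,w)$ is infinite-dimensional and has central character $z\mapsto e^{2\pi i\l\cdot z}$. If $P\ne0$ then $e=0$ and $\mathbf p=\pm P$, while if $P=0$ then $e\ge1$.

A subspace $V$ is \emph{left-invariant} if it is invariant under every $T_x$. On the Fourier transform side, the projection onto $V$ is then right multiplication by a field of projections, whose rank is the multiplicity function $m_V(\l,w)$; see \cite{F}. Every function with values in $\{0,1,\dots,\infty\}$ is a multiplicity function. Two left-invariant subspaces are isomorphic by a unitary commuting with $T(N)$ if and only if their multiplicity functions agree. In particular $m_{DV}$ depends only on $m_V$.

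Let $\Pi$ be the spectral measure of the central translations, so that $T_z=\int e^{2\pi i\l\cdot z}d\Pi(\l)$. Let $B$ be the transpose of $\a|_Z$, and put $\kappa=\Delta/|\det B|$. This is the modulus of $\a$ on $N/Z$, so $\kappa>1$ and
\begin{equation}\label{scaling}
D\Pi(S)D^{-1}=\Pi(BS),\qquad |P(B\l)|=\kappa|P(\l)|.
\end{equation}

For a character $\chi$ of $N$ define $\l_\chi\in\R^d$ by $\chi(z)=e^{2\pi i\l_\chi\cdot z}$, $z\in Z$. Since $d\chi$ vanishes on brackets, $P(\l+\l_\chi)=P(\l)$. Let $\X_j$ be the group of characters that are trivial on $\Gamma_j$. If $\chi\in\X_j$ then $\l_\chi\in B^j\Z^d$.

\begin{definition}
The resonance set $R$ consists of the integers $j\ne0$ for which $\X_0\cap\X_j$ contains a character $\chi\ne1$ with $\l_\chi=0$.
\end{definition}

Composition with powers of $\a$ shows that $R=-R$. We say that an operator $b$ has \emph{type} $\chi$ if $T_xbT_x^{-1}=\overline{\chi(x)}\,b$ for all $x$. Such an operator satisfies
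\begin{equation}\label{shift}
b\,\Pi(S)=\Pi(S-\l_\chi)\,b.
\end{equation}
The operator $M_\chi$ of multiplication by $\chi$ has type $\chi$.

Next we measure the size of a subspace $W$ of $L^2(N)$. Put $h_W=\sum_i|f_i|^2$, where $\{f_i\}$ is an orthonormal basis for $W$; this function does not depend on the basis. If $W$ is invariant under a lattice $\L$ with relatively compact fundamental domain $F$, then $h_W$ is left $\L$-invariant, and we set
$$
\Dim W=\frac1{|F|}\int_Fh_W .
$$

\begin{lemma}\label{dim}
(a) $\Dim W$ does not depend on $\L$. Moreover $\Dim T_xW=\Dim W$ and $\Dim DW=\Delta\Dim W$.

\noindent
(b) If $V$ is left-invariant then $\Dim V=\int m_V|\mathbf p|$. When this is finite, there is $s\in V$ with $\|s\|^2=\Dim V$ such that the projection of $f$ onto $V$ is the function $x\mapsto\langle f,T_xs\rangle$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be an open ball about the identity in exponential coordinates. A tile $\g F$, $\g\in\L$, that contains $y$ lies in $yF^{-1}F$, and $\a^{-r}(F^{-1}F)$ shrinks to the identity as $r\to\infty$. So the tiles that meet $x\a^r\mathcal B$, and the tiles contained in it, both have total measure $(1+o(1))|\a^r\mathcal B|$. For every left $\L$-invariant $h\ge0$ and every $x$ we therefore have
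\begin{equation}\label{mean}
\lim_{r\to\infty}\frac1{|\a^r\mathcal B|}\int_{x\a^r\mathcal B}h=\frac1{|F|}\int_Fh .
\end{equation}
Since $h_{T_xW}(y)=h_W(x^{-1}y)$ and $h_{DW}(y)=\Delta h_W(\a y)$, this gives (a).

If $\int m_V|\mathbf p|<\infty$, the field of projections is the Fourier transform of a function $s=s^*\in V$, and the projection onto $V$ is $f\mapsto f*s$. Hence $h_V(x)=\sum_i|\langle f_i,T_xs\rangle|^2=\|s\|^2=\int m_V|\mathbf p|$. The general case of (b) follows by monotone convergence.
\end{proof}

Suppose that $W$ is invariant under a lattice and under $Z$, and that $\Dim W<\infty$. Then $S\mapsto\Dim\Pi(S)W$ is an absolutely continuous measure on $\R^d$, and we denote its density by $\rho_W$. For left-invariant $V$, Lemma \ref{dim} gives $\rho_V(\l)=\int m_V|\mathbf p|\,dw$, which is $m_V|P|$ when $P\ne0$. By \eqref{scaling},
\begin{equation}\label{rhoD}
\rho_{DW}(\l)=\kappa\,\rho_W(B^{-1}\l).
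\end{equation}
Since $h_{M_\chi W}=h_W$, it also follows from \eqref{shift} that
\begin{equation}\label{mchi}
m_{M_\chi V}(\l-\l_\chi)=m_V(\l)\qquad\text{if }P\ne0 .
\end{equation}

If $W$ is only $\Gamma$-invariant, with $\Dim W<\infty$, its \emph{dimension function} is the periodic function $\nu_W$ such that $\Dim\Pi(S)W=\int_{S\cap I}\nu_W$ for all periodic $S$. When $W$ is also $Z$-invariant,
$$
\nu_W(\l)=\sum_{k\in\Z^d}\rho_W(\l+k).
$$
Two $\Gamma$-invariant subspaces are \emph{$\Gamma$-equivalent} if some unitary between them commutes with $T(\Gamma)$. The following is an instance of the method of \cite{Be}.

\begin{lemma}\label{compare}
Let $W$ and $W'$ be $\Gamma$-invariant, with $\Dim W,\Dim W'<\infty$. They are $\Gamma$-equivalent if and only if $\nu_W=\nu_{W'}$, and $W$ is $\Gamma$-equivalent to a subspace of $W'$ if and only if $\nu_W\le\nu_{W'}$. A $\Gamma$-invariant subspace $W$ has an orthonormal basis $\{T_\g\psi_l:\g\in\Gamma,\ 1\le l\le L\}$ if and only if $\Dim W<\infty$ and $\nu_W=L$.
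\end{lemma}

\begin{proof}
Let $F$ be a fundamental domain for $\Gamma$, so that $L^2(N)=\ell^2(\Gamma)\otimes L^2(F)$. The commutant $T(\Gamma)'$ has the faithful normal semifinite trace $\tr b=\Tr(\one_Fb\one_F)$, whose value on the projection onto $W$ is $\Dim W$.

The center of $T(\Gamma)'$ is that of the group von Neumann algebra of $\Gamma$, whose central elements are supported on finite conjugacy classes. An element with finite conjugacy class commutes with a subgroup of finite index. That subgroup is a lattice, so the element lies in $Z$. Hence the center is generated by $T(\Z^d)$, and its projections are the $\Pi(S)$ with $S$ periodic. The first two assertions now follow from the comparison theorem for projections.

Suppose that the $T_\g\psi_l$ are an orthonormal basis for $W$. Then $\Dim\Pi(S)W=\sum_l\|\Pi(S)\psi_l\|^2$ for periodic $S$. The $\Z^d$-translates of $\psi_l$ are orthonormal, so
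\begin{equation}\label{spec}
\|\Pi(S)\psi_l\|^2=|S\cap I|\qquad(S\text{ periodic}).
\end{equation}
Thus $\nu_W=L$. For the converse, compare $W$ with $\ell^2(\Gamma)\otimes\C^L$.
\end{proof}

\section{Translation systems, sampling spaces, and the Pfaffian equation}\label{trans}

The automorphism $\a$ plays no part in this section. Suppose that $P\ne0$. By Lemma \ref{compare}, a left-invariant subspace with multiplicity function $m$ has an orthonormal basis of $\Gamma$-translates of $L$ functions if and only if
\begin{equation}\label{pf}
\sum_{k\in\Z^d}m(\l+k)\,|P(\l+k)|=L\quad\text{a.e.}
\end{equation}
We call \eqref{pf} the \emph{Pfaffian equation}. A solution is always understood to take values in the non-negative integers.

\begin{prop}\label{greedy}
Suppose that $\b=0$. Every bounded periodic function $g\ge0$ is the dimension function of a left-invariant subspace.
\end{prop}

\begin{proof}
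If $P=0$ then $e\ge1$. For a.e.\ $\l$, the function $r\mapsto\int_{|w|\le r}|\mathbf p(\l,w)|\,dw$ increases continuously from $0$ to $\infty$. Let $r(\l)$ be the point where it equals $g(\l)$, and take for $m$ the indicator function of $\{\l\in I,\ |w|\le r(\l)\}$.

If $P\ne0$, enumerate $\Z^d$ as $k_1,k_2,\dots$. For $\l\in I$ put $g_0=g(\l)$ and
$$
m(\l+k_i)=\bigl\lfloor g_{i-1}/|P(\l+k_i)|\bigr\rfloor,\qquad g_i=g_{i-1}-m(\l+k_i)|P(\l+k_i)|.
$$
The remainders $g_i$ are non-increasing and $0\le g_i<|P(\l+k_i)|$. Since $\b=0$, they tend to zero for a.e.\ $\l$.
\end{proof}

When $\b>0$ the problem becomes algebraic.

\begin{definition}
We say that $P$ satisfies the sign condition if there is no non-zero polynomial $Q=u(\partial)P$, where $u$ is a real polynomial with $u(0)=0$, such that $PQ\ge0$ on $\R^d$.
\end{definition}

\begin{prop}\label{signnec}
Suppose that $\b>0$ and that \eqref{pf} has a solution. Then $L=\sum_kc_kP(\cdot+k)$ identically, for some finitely supported integers $c_k$, and $P$ satisfies the sign condition.
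\end{prop}

\begin{proof}
By homogeneity, the set $\{\l\in\R^d/\Z^d:\inf_k|P(\l+k)|=0\}$ is mapped into itself by the ergodic map $\l\mapsto2\l$. It is not conull, so it is null. Hence for a.e.\ $\l$ the sum \eqref{pf} has finitely many non-zero terms.

There are only countably many finitely supported integer sequences. So on some set $S$ of positive measure, the sequence $c_k=m(\l+k)\sgn P(\l+k)$ does not depend on $\l$. The polynomial identity $\sum_kc_kP(\l+k)=L$ holds on $S$, and hence everywhere.

Suppose that $Q=u(\partial)P\ne0$, with $u(0)=0$ and $PQ\ge0$. Applying $u(\partial)$ to the identity, we get for a.e.\ $\l\in S$
$$
0=\sum_kc_kQ(\l+k)=\sum_km(\l+k)|Q(\l+k)|>0,
$$
which is absurd.
\end{proof}

\begin{prop}\label{signsuf}
Suppose that $P\ne0$ satisfies the sign condition. Then for some $L\ge1$, equation \eqref{pf} has a solution with $m\ge1$ on $I$.
\end{prop}

\begin{proof}
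Let $\mathcal D$ be the real span of $P$ and all its derivatives. It contains the constants and is spanned by the translates $P(\cdot+k)$, $k\in\Z^d$. Fix $\l_0\in\R^d$. Let $\mathcal C\subset\mathcal D$ be the convex cone generated by the polynomials $\sgn P(\l_0+k)\,P(\cdot+k)$, where $k\in\Z^d$ and $P(\l_0+k)\ne0$. We claim that $1$ is an interior point of $\mathcal C$.

If not, there is a non-zero functional $f\mapsto(u(\partial)f)(0)$ on $\mathcal D$ that is non-negative on $\mathcal C$ and has $u(0)\le0$. Then $Q=u(\partial)P$ is non-zero, and $Q(k)P(\l_0+k)\ge0$ for all $k\in\Z^d$. Let $Q_0$ be the homogeneous part of $Q$ of highest degree. Replacing $k$ by large multiples of $k$, we find that $Q_0P\ge0$ on $\Z^d$, and hence on $\R^d$ by homogeneity. Now $Q_0=u_i(\partial)P$, where $u_i$ is the homogeneous part of $u$ of some degree $i$. If $i\ge1$, the sign condition is violated. If $i=0$, then $u(0)<0$ and $Q_0P=u(0)P^2$ takes negative values. The claim follows.

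Thus $1\pm\varepsilon P\in\mathcal C$ for some rational $\varepsilon>0$. All the polynomials involved are rational, so $1\pm\varepsilon P$ are finite combinations of the generators with non-negative rational coefficients $a_k^\pm$. Near $\l_0$ the finitely many $P(\cdot+k)$ that occur keep their signs. For such $\l$ we have
$$
1=\varepsilon|P(\l)|+\sum_ka_k^{\pm}|P(\l+k)|,
$$
where $a^-_k$ is used if $P(\l)\ge0$ and $a^+_k$ otherwise. Cover the closure of $I$ by finitely many of these neighborhoods, make them disjoint, and let $L$ be a common denominator of all the coefficients.
\end{proof}

Following \cite{F}, a \emph{sampling space with the interpolation property} is a left-invariant subspace of continuous functions on which $f\mapsto f|_\Gamma$ is a multiple of a unitary operator onto $\ell^2(\Gamma)$.

\begin{thm}\label{sampling}
(a) Some non-zero left-invariant subspace has an orthonormal basis of $\Gamma$-translates of finitely many functions if and only if $\b=0$ or $P$ satisfies the sign condition.

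\noindent
(b) There is a sampling space with the interpolation property if and only if $P=0$ or \eqref{pf} has a solution with $L=1$. In particular, there is one whenever $\b=0$.
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{compare} and the three preceding propositions. A sampling space with the interpolation property is $\Gamma$-equivalent to $\ell^2(\Gamma)$, so its dimension function is $1$.

Conversely, let $V$ be left-invariant with $\nu_V=1$, and let $\{T_\g\psi\}$ be an orthonormal basis for $V$. For $f\in V$ put $\tilde f(x)=\langle f,T_x\psi\rangle$. Then
$$
\|\tilde f\|^2=\int_{N/\Gamma}\sum_\g|\langle T_x^{-1}f,T_\g\psi\rangle|^2dx=\|f\|^2=\sum_\g|\tilde f(\g)|^2 .
$$
The functions $\tilde f$ form the required space.
\end{proof}

\section{Multiplicity functions, resonances, and wavelet systems}\label{wav}

Put $O=\bigcup_{i\ge0}B^{-i}I$ and $\Omega=O\setminus B^{-1}O$. Then $O$ is bounded, $B^{-1}O\subset O$, and the sets $B^j\Omega$ partition $\R^d\setminus\{0\}$. Because the representations in the Plancherel formula are infinite-dimensional, dilation congruence is replaced by a divergence condition.

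\begin{lemma}\label{rearr}
Let $V$ be left-invariant with $\Dim V<\infty$, and suppose that $\sum_jm_{D^jV}=\infty$ on $\Omega\times\R^e$. Then there is a left-invariant $V'$ with $m_{V'}=m_V$ and $L^2(N)=\bigoplus_jD^jV'$.
\end{lemma}

\begin{proof}
The multiplicity functions $m_j$ of the spaces $\Pi(\Omega)D^jV$ are finite, and their sum is infinite on $\Omega\times\R^e$. At each point $(\l,w)$, cut a fixed orthonormal basis of the representation space into consecutive blocks of sizes $m_0,m_1,m_{-1},\dots$. This gives $\Pi(\Omega)L^2(N)=\bigoplus_jU_j$, with $U_j$ left-invariant of multiplicity $m_j$. By \eqref{scaling}, $L^2(N)=\bigoplus_{i,j}D^iU_j$.

Put $V'=\bigoplus_jD^{-j}U_j$, so that $L^2(N)=\bigoplus_iD^iV'$. The space $D^{-j}U_j$ has the same multiplicity as $D^{-j}\Pi(\Omega)D^jV=\Pi(B^{-j}\Omega)V$. Hence $m_{V'}=m_V$.
\end{proof}

The following is the analogue of the description of wavelet sets.

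\begin{prop}\label{msf}
Suppose that $P\ne0$. A function $m$ is the multiplicity function of a left-invariant wavelet space of order $L$ if and only if it solves \eqref{pf} and $\sum_jm(B^j\l)=\infty$ a.e. The second condition holds if $m\ge1$ on $I$.
\end{prop}

\begin{proof}
By \eqref{scaling} and \eqref{rhoD}, $m_{D^jV}(\l)=m_V(B^{-j}\l)$, and $L^2(N)$ has infinite multiplicity. Now apply Lemmas \ref{compare} and \ref{rearr}.
\end{proof}

\begin{prop}\label{beta0}
If $\b=0$, there are wavelets of every order.
\end{prop}

\begin{proof}
For $i\ge1$ let $C_i$ be left-invariant, with multiplicity the indicator function of $\Omega\times[-i,i]^e$. Then $\rho_{C_i}\le c_i\one_\Omega$ for some constant $c_i$. Choose $j_1<j_2<\cdots$ with $\kappa^{j_i}\ge c_i$ and $B^{-j_i}\Omega\subset I$, and put $V_*=\bigoplus_iD^{-j_i}C_i$. The sets $B^{-j_i}\Omega$ are disjoint, so $\rho_{V_*}\le\one_I$ by \eqref{rhoD}. Moreover $\sum_jm_{D^jV_*}\ge\sum_im_{C_i}=\infty$ on $\Omega\times\R^e$.

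By Proposition \ref{greedy} there is a left-invariant $V_1$ with $\nu_{V_1}=L-\nu_{V_*}$. Let $V$ have multiplicity $m_{V_*}+m_{V_1}$. Then $\nu_V=L$, and Lemmas \ref{rearr} and \ref{compare} give a wavelet of order $L$.
\end{proof}

The construction of $V_*$ does not use $\b=0$. Since $\nu_{V_*}\le1$, the rearranged space is $\Gamma$-equivalent to a subspace of $\ell^2(\Gamma)$, and so it has a Parseval frame $\{T_\g\psi\}$. Thus every triple $(N,\Gamma,\a)$ has a Parseval frame wavelet with one generator.

Next we show that a resonance allows two scales to share one irreducible constituent.

\begin{lemma}\label{split}
Suppose that $P\ne0$. Let $\chi\ne1$ be a character in $\X_0$ with $\l_\chi=0$, and let $V$ be left-invariant with $\Dim V<\infty$.

\noindent
(a) There is a unitary operator of type $\chi$ on $V$.

\noindent
(b) For every function $t:\R^d\to[0,1]$, there is a subspace $V''\subset V$, invariant under $\ker\chi$, with $\rho_{V''}=t\rho_V$.
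\end{lemma}

\begin{proof}
By \eqref{mchi} there is a unitary from $M_\chi V$ onto $V$ that commutes with $T(N)$. Its composition with $M_\chi$ is a unitary $u$ of type $\chi$. This proves (a).

The operator $u$ commutes with $T(\ker\chi)$, and in particular with $\Pi$. Let $G$ be the joint spectral measure of $\Pi$ and $u$ on $\R^d\times\T$. We have $T_xG(S\times A)T_x^{-1}=G(S\times\chi(x)A)$, and $\chi(N)=\T$. By Lemma \ref{dim}(a), the finite measure $Y\mapsto\Dim G(Y)V$ is invariant under rotations of $\T$. It is therefore the product of $\rho_V\,d\l$ and normalized arc length. Take $V''=G(Y)V$ with $Y=\{(\l,e^{2\pi i\theta}):0\le\theta<t(\l)\}$.
\end{proof}

\begin{prop}\label{res}
Suppose that $P\ne0$. There is a constant $c_0$, depending only on $(N,\Gamma,\a)$, such that a wavelet of order $L$ exists whenever $L\kappa^j\ge c_0$ for some positive $j\in R$.
\end{prop}

\begin{proof}
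Let $c(\l)$ be the number of $k\in\Z^d$ with $\l+k\in O$. This function is periodic and bounded, and $c\ge1$. Put $c_0=\sup c\cdot\sup_O|P|$, $A=B^j$, and
$$
\mu=\frac{L\,\one_O}{c\,|P|}.
$$
Then $\mu$ satisfies \eqref{pf}, except that it is not integer-valued. By \eqref{scaling} and the hypothesis, $\mu\ge1$ on $A^{-1}O$.

We round $\mu$ along the orbits of $A$. The sum $s(\l)=\sum_{i\ge0}\mu(A^i\l)$ has finitely many non-zero terms and vanishes off $O$. Put
$$
m(\l)=\lceil s(\l)\rceil-\lceil s(A\l)\rceil,\qquad \sigma(\l)=\lceil s(\l)\rceil-s(\l).
$$
Both functions vanish off $O$. We have $0\le\sigma<1$, $\lfloor\mu\rfloor\le m\le\lceil\mu\rceil$, and
\begin{equation}\label{carry}
\mu(\l)=m(\l)-\sigma(\l)+\sigma(A\l).
\end{equation}
Moreover $m\ge1$ on $O$. Indeed, if $A\l\in O$ then $\mu(\l)\ge1$, and otherwise $m(\l)=\lceil\mu(\l)\rceil$. Hence $\sigma\le m$, $\int m|P|<\infty$, and $\sum_im(B^i\l)=\infty$. By Lemma \ref{rearr} there is a left-invariant $V$ with $m_V=m$ and $L^2(N)=\bigoplus_iD^iV$.

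Choose $\chi\ne1$ in $\X_0\cap\X_j$ with $\l_\chi=0$. By Lemma \ref{split} we can write $V=V'\oplus V''$, where both summands are invariant under $\Gamma$, $\Gamma_j$ and $Z$, and $\rho_{V''}=\sigma|P|$. Put
$$
W=V'\oplus D^{-j}V''.
$$
Then $L^2(N)=\bigoplus_iD^iW$. Since $\a^j\Gamma_j=\Gamma$, the space $W$ is invariant under $\Gamma$ and $Z$. By \eqref{scaling}, \eqref{rhoD} and \eqref{carry}, $\rho_W=\mu|P|$. So $\nu_W=L$, and Lemma \ref{compare} applies.
\end{proof}

\section{A necessary condition for wavelet generators and the existence theorem}\label{final}

We use the theorem of Green \cite{AGH}. It says that a one-parameter subgroup of a simply connected nilpotent group $H$ acts minimally on a compact quotient $\L\backslash H$, provided that no non-trivial character of $H$ is trivial on both $\L$ and the subgroup.

\begin{lemma}\label{dense}
Let $j\ne0$ and $j\notin R$. Then the closure of $\Gamma\,\Gamma_j$ contains $[N,N]$, and it equals $N$ if $Z\subset[N,N]$.
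\end{lemma}

\begin{proof}
Let $H$ be the smallest connected subgroup of $N\times N$ that contains the diagonal and is rational for $\L=\Gamma\times\Gamma_j$. By minimality, no non-trivial character of $H$ is trivial on both $\L\cap H$ and the diagonal. Only countably many characters are trivial on $\L\cap H$, so Green's theorem applies to a generic one-parameter subgroup of the diagonal. Hence every point of $H$ is a limit of points $(\g y,\g'y)$ with $\g\in\Gamma$, $\g'\in\Gamma_j$, $y\in N$. In particular, if $(x,1)\in H$ then $x$ lies in the closure of $\Gamma\,\Gamma_j$.

Let $\mathfrak h$ be the Lie algebra of $H$, let $\n_0=\{X:(X,0)\in\mathfrak h\}$, and let $\mathfrak c=\z+[\n,\n]$. Then $\n_0$ is an ideal. The map $(X,Y)\mapsto X-Y$ sends the rational subspace $\mathfrak h+(\mathfrak c\times\mathfrak c)$ into $\n_0+\mathfrak c$. If $\n_0+\mathfrak c\ne\n$, that subspace is proper, and some non-trivial character of $N\times N$ is trivial on $\L$, on $H$ and on $Z\times Z$. Being trivial on the diagonal, it has the form $(\chi,\bar\chi)$, which contradicts $j\notin R$.

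So $\n_0+\z+[\n,\n]=\n$. By nilpotency $\n_0+\z=\n$, and therefore $[\n,\n]\subset\n_0$. If also $\z\subset[\n,\n]$, then $\n_0=\n$.
\end{proof}

Let $W$ be a wavelet space. For $j\ne0$ we have $T_\g T_{\g'}D^jW\perp W$ whenever $\g\in\Gamma$ and $\g'\in\Gamma_j$. By continuity,
\begin{equation}\label{perp}
T_x^{-1}W\perp D^jW\quad\text{for all $x$ in the closure of }\Gamma\,\Gamma_j .
\end{equation}
The hypothesis $Z\subset[N,N]$ below says that $N$ has no commutative direct factor.

\begin{prop}\label{rigid}
Suppose that $Z\subset[N,N]$, and let $W$ be the space of a wavelet of order $L$.

\noindent
(a) If $R=\emptyset$, then $W$ is left-invariant.

\noindent
(b) If $P\ne0$ and $R\subset[-J,J]$ with $J\ge0$, then $\b\le L\sum_{|j|\le J}\kappa^j$.
\end{prop}

\begin{proof}
Let $V$ be the smallest left-invariant subspace containing $W$. By Lemma \ref{dense} and \eqref{perp}, $V\subset\bigoplus_{j\in R\cup\{0\}}D^jW$. This proves (a).

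For (b), let $\Sigma=\{m_V\ge1\}$ and let $S\subset\Sigma$ be bounded. Choose a left-invariant subspace of $V$ with multiplicity $\one_S$, with projection $E$ and with $s$ as in Lemma \ref{dim}(b). For every $x$,
$$
\int_S|P|=\|T_xs\|^2=\sum_{|j|\le J}\ \sum_l\sum_{\g\in\Gamma_j}|(ED^j\psi_l)(\g^{-1}x)|^2 .
$$
The $j$th term is left $\Gamma_j$-invariant in $x$, and $\Gamma_j$ has covolume $\Delta^{-j}$. By \eqref{scaling} and \eqref{spec}, its mean is
$$
\Delta^j\sum_l\|ED^j\psi_l\|^2\le\Delta^j\sum_l\|\Pi(B^{-j}S)\psi_l\|^2\le L\kappa^j|S|.
$$
Averaging as in \eqref{mean}, we get $|P|\le L\sum_{|j|\le J}\kappa^j$ on $\Sigma$. Finally $\Pi(\Sigma)\psi_1=\psi_1$, so $\Sigma+\Z^d=\R^d$ by \eqref{spec}.
\end{proof}

If $N$ has a commutative factor, the preceding argument gives invariance only under $[N,N]$. The next two lemmas recover the integrality of multiplicities in that case. The first follows \cite{Li,E}.

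\begin{lemma}\label{rank}
Let $\theta$ be a unitary $2$-cocycle on $\Z^r$. Let $\mathcal A_\theta$ be the twisted group ring, acting on $\ell^2(\Z^r)$, with canonical trace $\tau$. The range projection of any square matrix over $\mathcal A_\theta$ has integer trace $\Tr\otimes\,\tau$.
\end{lemma}

\begin{proof}
As an iterated skew Laurent polynomial ring, $\mathcal A_\theta$ is a Noetherian domain, so it has a skew field of fractions. Let $0\ne b\in\mathcal A_\theta$ have range projection $E$. For some $c$ and every $t$, $b$ maps $\ell^2([-t,t]^r)$ injectively into $\ell^2([-t-c,t+c]^r)$. Every diagonal entry of $E$ equals $\tau(E)$, so $(2t+2c+1)^r\tau(E)\ge(2t+1)^r$. Hence $\tau(E)=1$, and $b$ is invertible in the algebra of operators affiliated with the finite von Neumann algebra $\mathcal A_\theta''$.

That algebra therefore contains the skew field. Over the skew field, a square matrix can be reduced to a diagonal matrix of zeros and ones by invertible row and column operations. These operations do not change the trace of the range projection.
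\end{proof}

\begin{lemma}\label{integer}
Suppose that $P\ne0$. Let $S\subset I+k_0$ for some $k_0\in\Z^d$, and let $U$ be left-invariant with $m_U=p\one_S$, $p<\infty$. Let $a$ be a self-adjoint operator on $U$ that is a finite sum of operators with types in $\X_0$. Then $\rho_{\overline{aU}}/|P|$ is integer-valued.
\end{lemma}

\begin{proof}
By \eqref{shift}, only types in the group $Y=\{\chi\in\X_0:\l_\chi=0\}\cong\Z^r$ occur. Write $U$ as a sum of $p$ copies of a space $U_1$ of multiplicity $\one_S$. By Lemma \ref{split}(a), choose unitaries $u_\chi$ of type $\chi\in Y$ on $U_1$, with $u_1=1$.

The operators of type $1$ on $U_1$ are the multiplications by functions $g\in L^\infty(S)$ of the central frequency, and they commute with the $u_\chi$. So every operator of type $\chi$ has the form $gu_\chi$, and
$$
u_\chi u_{\chi'}=\theta_\l(\chi,\chi')\,u_{\chi\chi'},
$$
where $\theta_\l$ is a $2$-cocycle on $Y$ for a.e.\ $\l\in S$. Evaluating coefficients at $\l$ turns $a$ into a self-adjoint $p\times p$ matrix $a_\l$ over $\mathcal A_{\theta_\l}$, with norm bounded uniformly in $\l$.

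By Lemma \ref{dim}(a) and the spectral theorem, conjugation by $T_x$ preserves the trace $\tr$ on those operators on $U_1$ that commute with $T(\Gamma[N,N])$. Hence $\tr(gu_\chi)=0$ for $\chi\ne1$, while $\tr g=\int_Sg|P|$. It follows that
$$
\tr\bigl(g\,\varphi(a)\bigr)=\int_Sg(\l)\,(\Tr\otimes\,\tau)\bigl(\varphi(a_\l)\bigr)\,|P(\l)|\,d\l
$$
for every polynomial $\varphi$, and so for every bounded Borel function $\varphi$. Take $\varphi=\one_{\R\setminus\{0\}}$ and apply Lemma \ref{rank}.
\end{proof}

We can now prove the necessary condition for arbitrary $N$.

\begin{thm}\label{nec}
Suppose that $P\ne0$ and $R=\emptyset$. If there is a wavelet of order $L$, then the Pfaffian equation \eqref{pf} has a solution for this $L$.
\end{thm}

\begin{proof}
If $Z\subset[N,N]$, the solution is $m_W$, by Proposition \ref{rigid}(a). In general, Lemma \ref{dense} and \eqref{perp} show that $W$ is invariant under $[N,N]$. Let $E_j$ be the projection onto $D^jW$. Then $E_j(x)=T_xE_jT_x^{-1}$ is a strongly continuous function on the torus $N/\Gamma_j[N,N]$. For $\chi\in\X_j$, its Fourier coefficient
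$$
E_j^\chi=\int\chi(x)E_j(x)\,dx
$$
with respect to normalized Haar measure is an operator of type $\chi$. Put $E_j^\chi=0$ for $\chi\notin\X_j$.

\vspace{.1in}
\noindent
\emph{Step 1.} Let $\mathcal S$ be the space of Schwartz functions $f$ such that $f=\Pi(K)f$ for some compact $K\subset\R^d\setminus\{0\}$. For every open set $G\subset\R^d$, the functions in $\mathcal S$ with $K\subset G$ are dense in $\Pi(G)L^2(N)$. We claim that
\begin{equation}\label{cancel}
\sum_j\langle E_j^\chi f,f\rangle=0\qquad(f\in\mathcal S,\ \chi\ne1).
\end{equation}
The functions $w_j(x)=\langle E_j(x)f,f\rangle=\|E_jT_x^{-1}f\|^2$ are periodic on the vector group $N/[N,N]$, and their sum is the constant $\|f\|^2$. It suffices to show that $\sum_j\sup w_j<\infty$, for then we may take the mean of $\chi\sum_jw_j$ term by term.

Let $j\ge0$. Write $x=v\g$ with $\g\in\Gamma_j$ and $v\in\a^{-j}F$, where $F$ is compact and $F\Gamma=N$. Then
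$$
w_j(x)^{1/2}=\|E_jT_v^{-1}f\|\le\|E_jf\|+\|T_v^{-1}f-f\|\le\|E_jf\|+C\eta^j
$$
for some $\eta<1$. The right side is square-summable.

Let $j<0$. Since $\Gamma\backslash N$ is compact and $\a$ is expansive, there is a bounded neighborhood $\mathcal B$ of the identity, independent of $x$ and $j$, such that the sets $y\mathcal B$, $y\in\Gamma_jx^{-1}$, are disjoint. Therefore
$$
\sum_y|T_yf|\le|\mathcal B|^{-1}\int_N\sup_{v\in\mathcal B}|f(vx')|\,dx'=C .
$$
By the Cauchy--Schwarz inequality, $\sum_y|\langle T_yf,g\rangle|^2\le C\|f\|_1\|g\|^2$ for all $g\in L^2(N)$. Thus
$$
w_j(x)=\sum_l\sum_y|\langle T_yf,\Pi(K)D^j\psi_l\rangle|^2\le C\|f\|_1\sum_l\|\Pi(B^{-j}K)\psi_l\|^2 .
$$
The sets $B^{-j}K$ have bounded overlap, so these bounds are summable, and the claim follows.

\vspace{.1in}
\noindent
\emph{Step 2.} Since $R=\emptyset$, the map $\chi\mapsto\l_\chi$ is injective on $\X_0\cap\X_j$ for each $j\ne0$. By \eqref{cancel}, it follows that $E_0^\chi=0$ whenever $\chi\ne1$ and $\l_\chi=0$.

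Put $\Pi_k=\Pi(I+k)$ for $k\in\Z^d$. By \eqref{shift} we now have $\Pi_kE_0^\chi\Pi_k=0$ for all $\chi\ne1$. Hence $\Pi_kE_0\Pi_k$ commutes with $T(N)$, and the closure $V_k$ of $\Pi_kW$ is left-invariant. The polar decomposition of $\Pi_kE_0$ shows that $V_k$ is $\Gamma$-equivalent to a subspace of $W$. (Comparing traces, $\Dim V_k\le L$.) So $m_{V_k}|P|\le L$ by Lemma \ref{compare}. In particular the $m_{V_k}$ are finite, and by \eqref{scaling}
\begin{equation}\label{band}
D^jW\subset\Pi\bigl(\{|P|\le L\kappa^j\}\bigr)L^2(N).
\end{equation}

\vspace{.1in}
\noindent
\emph{Step 3.} Let $\L_1=\{\l_\chi:\chi\in\X_0\}\subset\Z^d$, and fix a coset $k_0+\L_1$. The projection $\Pi(I+k_0+\L_1)$ commutes with every $E_0^\chi$, and hence with $E_0$. So $W$ is the orthogonal sum, over the cosets, of the $\Gamma$-invariant spaces $W_{k_0}=\Pi(I+k_0+\L_1)W$. We shall show that
$$
\nu_{W_{k_0}}(\l)/|P(\l+k_0)|
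$$
is an integer for a.e.\ $\l\in I$. This will finish the proof: let $m(\l+k_0)$ be that integer for one representative $k_0$ of each coset, and let $m=0$ elsewhere.

Let $\Phi$ be a finite subset of $k_0+\L_1$. The closed range of $\Pi(I+\Phi)E_0\Pi(I+\Phi)$ is $\Gamma$-equivalent to that of $E_0\Pi(I+\Phi)$, and the latter increases to $W_{k_0}$ as $\Phi$ exhausts the coset. A finite increasing limit of integers is an integer, so it is enough to treat a fixed $\Phi$.

Partition $I$ into countably many sets $S$ on each of which the functions $m_{V_k}(\l+k)$, $k\in\Phi$, are constant, and $|P(\l+k_0)|>\delta$ for some $\delta>0$. Since $P$ is $\L_1$-invariant, $|P|>\delta$ on $S+\Phi$. It is enough to treat the operator
$$
a=\Pi(S+\Phi)E_0\Pi(S+\Phi),
$$
which is supported on the left-invariant space $U'=\bigoplus_{k\in\Phi}\Pi(S+k)V_k$.

We claim that only finitely many Fourier coefficients $a^\chi=\Pi(S+\Phi)E_0^\chi\Pi(S+\Phi)$ are non-zero. Let $\chi\ne1$ and $a^\chi\ne0$. By Step 2 and \eqref{shift}, $0\ne\l_\chi\in\Phi-\Phi$. Apply \eqref{cancel} to functions $f$ with $K\subset\{|P|>\delta\}$. By \eqref{band}, the terms with $L\kappa^j\le\delta$ vanish. Hence $\chi\in\X_j$ for some $j\ne0$ with $L\kappa^j>\delta$, which bounds $j$ from below. Since $\l_\chi$ is a non-zero point of $B^j\Z^d\cap(\Phi-\Phi)$, the integer $j$ is also bounded from above. For each $j$, the character $\chi$ is determined by $\l_\chi$. This proves the claim, and so $a=\sum_\chi a^\chi$ is a finite sum.

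For $k\in\Phi$ choose $\chi_k\in\X_0$ with $\l_{\chi_k}=k-k_0$. By \eqref{mchi}, $M_{\chi_k}$ carries $\Pi(S+k)V_k$ onto a left-invariant space whose multiplicity is a constant times $\one_{S+k_0}$. Replacing these spaces by mutually orthogonal isomorphic copies, we obtain a unitary $\mathcal J$ from $U'$ onto a left-invariant space $U$ with $m_U=p\one_{S+k_0}$. On the $k$th summand $\mathcal J$ has type $\chi_k$. Thus $\mathcal J$ commutes with $T(\Gamma)$, and Lemma \ref{integer} applies to $\mathcal Ja\mathcal J^*$. The closed ranges of $a$ and $\mathcal Ja\mathcal J^*$ are $\Gamma$-equivalent, so they have the same dimension function. This function is an integer multiple of $|P(\l+k_0)|$ on $I$, as required.
\end{proof}

The main result follows.

\begin{thm}\label{main}
Let $N$ be a simply connected non-commutative nilpotent Lie group, $\Gamma$ any lattice in $N$, and $\a$ any expansive automorphism. There is a wavelet of finite order if and only if at least one of the following holds.

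\vspace{.1in}
\noindent
(i) $R\ne\emptyset$.

\vspace{.1in}
\noindent
(ii) $\b=0$.

\vspace{.1in}
\noindent
(iii) $P$ satisfies the sign condition.
\end{thm}

\begin{proof}
Under (ii), which includes the case $P=0$, use Proposition \ref{beta0}. If $P\ne0$, use Proposition \ref{res} under (i), and Propositions \ref{signsuf} and \ref{msf} under (iii). Conversely, suppose that a wavelet exists and that (i) and (ii) fail. Then $P\ne0$, and Theorem \ref{nec} and Proposition \ref{signnec} give (iii).
\end{proof}

We turn to the number of generators. For an integer $s\ge1$, let $\Gamma^{(s)}$ be the lattice generated by $\Gamma$ and the central subgroup $s^{-1}\Z^d$.

\begin{thm}\label{single}
If $\b=0$ or $R$ is infinite, then every lattice $\Gamma^{(s)}$ admits wavelets of every order, and in particular of order one. If neither condition holds and $Z\subset[N,N]$, then for each $L$, only finitely many of the $\Gamma^{(s)}$ admit a wavelet of order $L$.
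\end{thm}

\begin{proof}
Passing from $\Gamma$ to $\Gamma^{(s)}$ leaves $R$ and $\kappa$ unchanged. It replaces $P(\l)$ by $P(s\l)$, and so, when $P\ne0$, it replaces $\b$ by $s^n\b$. Apply Propositions \ref{beta0} and \ref{res} for the first assertion, and Proposition \ref{rigid}(b) for the second.
\end{proof}

When $R=\emptyset$, $P\ne0$ and $Z\subset[N,N]$, the possible orders are exactly those given by Proposition \ref{msf}, because of Proposition \ref{rigid}(a). In the other cases with $\b>0$ and $R$ finite, we do not determine the least order.

If $N$ is stratified, let $\delta_t$, $t>1$, be the automorphism that acts on the $i$th layer by $t^i$. The characters that are trivial on $Z$ and $\Gamma$ form a lattice $\Xi$ in a non-zero vector space, and for $\a=\delta_t$ those trivial on $Z$ and $\Gamma_j$ form $t^j\Xi$. Hence
\begin{equation}\label{strat}
R=\{j\ne0:t^j\in\mathbb Q\},
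\end{equation}
which is either empty or infinite.

\begin{cor}
An orthonormal wavelet with one generator exists for every lattice in each of the following cases.

\noindent
(a) $N$ has no irreducible representation that is square-integrable modulo the center, and $\a$ is any expansive automorphism. In this case there is also a sampling space with the interpolation property.

\noindent
(b) $N$ is stratified and $\a=\delta_t$, where $t^j$ is rational for some $j\ge1$.
\end{cor}

Case (a) includes every $N$ for which $N/Z$ has odd dimension. At the other extreme we have the following, which applies to all groups of Heisenberg type other than the three-dimensional one.

\begin{cor}\label{metivier}
Suppose that $P(\l)\ne0$ for all $\l\ne0$ and that $\dim N>3$. Then a wavelet of finite order exists if and only if $R\ne\emptyset$. No lattice in $N$ admits a sampling space with the interpolation property.
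\end{cor}

\begin{proof}
We have $|P(\l)|\ge c|\l|^n$, so $\b>0$. If $d\ge2$ then $P$ has constant sign, and $Q=\pm1$ violates the sign condition. If $d=1$ then $P=c\l^n$ with $n\ge2$, and $Q=P''$ violates it. Apply Theorems \ref{main} and \ref{sampling}.
\end{proof}

\begin{cor}
Let $\Gamma$ be a lattice in the Heisenberg group $H^n$ of dimension $2n+1$, and let $\a=\delta_t$. If $t^j$ is rational for some $j\ge1$, there are wavelets of every order. Otherwise the following hold.

\noindent
(a) For $n\ge2$ there is no wavelet of finite order.

\noindent
(b) For $n=1$ there is a wavelet of order $L$ if and only if the index $r$ of $[\Gamma,\Gamma]$ in $\Gamma\cap Z$ divides $L$.
\end{cor}

\begin{proof}
By \eqref{strat}, Theorem \ref{single} and Corollary \ref{metivier}, only (b) remains. Here $|P(\l)|=r|\l|$, so $\b>0$. If a wavelet of order $L$ exists, Theorem \ref{nec} and Proposition \ref{signnec} give an identity $L=r\sum_kc_k(\l+k)$ with integers $c_k$. Putting $\l=0$ shows that $r$ divides $L$. Conversely, if $r$ divides $L$, then $m=(L/r)\one_{[-1,1]}$ solves \eqref{pf}, and Proposition \ref{msf} applies.
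\end{proof}

For $L=r=1$, this $m$ is the multiplicity function of the sampling space constructed in \cite{CM2}. Our last example shows that existence can depend on the lattice alone.

\begin{eg}
Let $N=H^2\times H^2$, where $H^2=\R^2\times\R^2\times\R$ has the product
$$
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+x\cdot y').
$$
For the lattice of integer points, $|P(\l)|=\l_1^2\l_2^2$. Then $\b=1/16$, and $Q=\pm1$ violates the sign condition. So if no power $t^j$, $j\ge1$, is rational, there is no wavelet of finite order for $\delta_t$.

Now let $\Gamma=H^2(\Z[\sqrt2])$, embedded in $N$ by the two real embeddings of $\Z[\sqrt2]$, and let $\epsilon=1+\sqrt2$. The automorphism $(x,y,z)\mapsto(\epsilon x,y,\epsilon z)$ of $\Gamma$ extends to $N$. It preserves $|P|$ and induces a hyperbolic, hence ergodic, automorphism of $\R^2/\Z^2$. So $\inf_k|P(\l+k)|$ is constant a.e. It is arbitrarily small near $\l=0$, and thus $\b=0$. For this lattice, every expansive automorphism of $N$ admits an orthonormal wavelet with one generator.
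\end{eg}

\begin{thebibliography}{99}

\bibitem{AGH} L. Auslander, L. Green, F. Hahn, {\it Flows on Homogeneous Spaces}, Ann. of Math. Studies {\bf 53}, Princeton Univ. Press, 1963.

\bibitem{Be} B. Bekka, {\it Square integrable representations, von Neumann algebras and an application to Gabor analysis}, J. Fourier Anal. Appl. {\bf 10} (2004), 325--349.

\bibitem{Bo} M. Bownik, {\it On a problem of Daubechies}, Constr. Approx. {\bf 19} (2003), 179--190.

\bibitem{BS} M. Bownik, D. Speegle, {\it The wavelet dimension function for real dilations and dilations admitting non-MSF wavelets}, in Approximation Theory X, Vanderbilt Univ. Press, 2002, 63--85.

\bibitem{CS} C. K. Chui, X. Shi, {\it Orthonormal wavelets and tight frames with arbitrary real dilations}, Appl. Comput. Harmon. Anal. {\bf 9} (2000), 243--264.

\bibitem{CG} L. Corwin, F. P. Greenleaf, {\it Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge Univ. Press, 1990.

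\bibitem{CM1} B. Currey, A. Mayeli, {\it Gabor fields and wavelet sets for the Heisenberg group}, arXiv:0903.4989.

\bibitem{CM2} B. Currey, A. Mayeli, {\it A density condition for interpolation on the Heisenberg group}, arXiv:1007.4043.

\bibitem{DLS} X. Dai, D. R. Larson, D. M. Speegle, {\it Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. {\bf 3} (1997), 451--456.

\bibitem{E} G. Elek, {\it On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. {\bf 35} (2003), 236--238.

\bibitem{F} H. F\"uhr, {\it Abstract Harmonic Analysis of Continuous Wavelet Transforms}, Lecture Notes in Math. {\bf 1863}, Springer, 2005.

\bibitem{HLW} E. Hern\'andez, D. Labate, G. Weiss, {\it A unified characterization of reproducing systems generated by a finite family, II}, J. Geom. Anal. {\bf 12} (2002), 615--662.

\bibitem{Lem} P. G. Lemari\'e, {\it Base d'ondelettes sur les groupes de Lie stratifi\'es}, Bull. Soc. Math. France {\bf 117} (1989), 211--232.

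\bibitem{Li} P. A. Linnell, {\it Von Neumann algebras and linear independence of translates}, Proc. Amer. Math. Soc. {\bf 127} (1999), 3269--3277.

\bibitem{M} A. Mayeli, {\it Shannon multiresolution analysis on the Heisenberg group}, J. Math. Anal. Appl. {\bf 348} (2008), 671--684.

\bibitem{MW} C. C. Moore, J. A. Wolf, {\it Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. {\bf 185} (1973), 445--462.

\bibitem{O1} V. Oussa, {\it Shannon-like wavelet frames on a class of nilpotent Lie groups}, arXiv:1205.3978.

\bibitem{O2} V. Oussa, {\it Regular sampling on metabelian nilpotent Lie groups}, arXiv:1508.00872.

\bibitem{Str} R. S. Strichartz, {\it Self-similarity on nilpotent Lie groups}, Contemp. Math. {\bf 140} (1992), 123--157.

\end{thebibliography}

\end{document}
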